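\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{Def}{Definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Rmk}{Remark}
\newtheorem{Ex}{Example}

\begin{document}

\title[Curvature of neighborhood graphs and the spectrum]{Ollivier-Ricci
curvature of neighborhood graphs and the Laplace spectrum: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bauer-Jost-Liu estimate
\begin{equation*}
|1-\lambda_i|^t\leq 1-k[t],\qquad 1\leq i\leq N-1,\quad t\geq 1,
\end{equation*}
and of the positivity of $k[t]$ for large $t$ on non-bipartite graphs. The
$\lambda_i$ are the nonzero eigenvalues of the normalized Laplace operator of
a finite connected weighted graph $G$, and $k[t]$ is the least Ollivier-Ricci
curvature of an edge of the neighborhood graph $G[t]$. The proof takes two
paragraphs and uses nothing about optimal transport beyond the definition of
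the transportation distance. It gives $k[t]>0$ as soon as $t$ is at least
twice the diameter of $G$, a threshold which cannot be lowered in general.
We also determine the exponential rate of decay of $1-k[t]$.
\end{abstract}
\maketitle

\section{Introduction}
On a compact Riemannian manifold, a positive lower bound for the Ricci
curvature forces a spectral gap. Ollivier \cite{Oll} defined a Ricci
curvature for random walks on metric spaces which has the same effect. On a
finite connected graph $G$ with $N$ vertices and curvature at least $k$, it
confines the nonzero eigenvalues of the normalized Laplace operator to
$[k,2-k]$. This says nothing when $k\leq 0$. Bauer, Jost and Liu \cite{BJL}
overcame that restriction with the neighborhood graphs $G[t]$ of Bauer-Jost
\cite{BJ}, which record $t$ steps of the random walk. If $k[t]$ denotes the
least curvature of $G[t]$, their main theorem states that
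\begin{equation}\label{main}
1-(1-k[t])^{\frac1t}\leq\lambda_1\leq\cdots\leq\lambda_{N-1}
\leq 1+(1-k[t])^{\frac1t}
\end{equation}
for all $t\geq1$, and that both bounds are nontrivial for all large $t$ unless
$G$ is bipartite. The purpose of this note is to prove the whole theorem
directly from the definitions.

In \cite{BJL}, the estimate \eqref{main} is reached through the path coupling
theorem of Bubley-Dyer \cite{BD}, a long time limit for the discrete heat
equation, and a comparison of the spectra of $G$ and $G[t]$ according to the
parity of $t$. The shortest route that we know in the literature is the
following. One extends the curvature bound from edges to all pairs of vertices
by the triangle inequality for the transportation distance
\cite[Proposition 19]{Oll}. One deduces that the transition operator
multiplies Lipschitz constants by at most $1-k$, and applies this to an
eigenfunction. This idea is due to Chen \cite{Chen}; see
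Levin-Peres-Wilmer \cite[Theorem 13.1]{LPW}, Ollivier
\cite[Proposition 30]{Oll}, and the concise account by Kantorovich duality in
Salez \cite[Section 1]{Salez}. One then passes to the $t$-step walk, as Paulin
\cite{Paulin} does for a fixed metric. The positivity of $k[t]$ is a separate
matter. In \cite{BJL} it is obtained by showing that $G[t]$ is eventually
complete and then computing the curvature of a complete weighted graph, while
\cite{Paulin} bounds multi-step curvature through the mixing time.

We keep Chen's idea, but apply it on a single edge of $G[t]$, the one along
which the eigenfunction is steepest. The curvature of other pairs of vertices
then never enters, and neither the triangle inequality for the transportation
distance, nor path coupling, nor duality is needed. For positivity it is
enough to let the two walkers move independently, so that no transport plan
has to be designed and no convergence theorem is used. One edge of $G$
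supplies all the walks that this requires, from time $2D$ on, where $D$ is the
diameter.

The simplification lies in what is left out, and we do not claim the
individual devices as new. Looking at an edge of maximal gradient is familiar
in the study of Ollivier's curvature, see e.g. Hehl-M\"unch \cite{HM}. The
independent coupling goes back to Doeblin. The existence of walks of every
length $t\geq 2D$ between any two vertices of a non-bipartite graph is a
result of Delorme-Sol\'e \cite{DS}, which we prove again in passing.

Section \ref{S2} contains the definitions and Section \ref{S3} the proof.
Section \ref{S4}, on which the proof does not depend, shows that the decay
estimates for $1-k[t]$ in \cite{BJL} also follow in a few lines, with the
exact rate.

\section{The Laplace operator, neighborhood graphs, and curvature}\label{S2}
Throughout, $G=(V,E)$ is a finite, connected, undirected graph with $N\geq2$
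vertices, in which loops are allowed. The weights $w_{xy}=w_{yx}$ are positive
on edges and zero elsewhere, and $d_x:=\sum_y w_{xy}$. We write $d(x,y)$ for
the least number of edges in a walk from $x$ to $y$, and $D:=\max_{x,y}d(x,y)$.
The graph is bipartite if its vertices can be colored with two colors so that
the ends of each edge have different colors.

\subsection{The normalized Laplace operator}
Put $P(x,y):=w_{xy}/d_x$ and $Pf(x):=\sum_yP(x,y)f(y)$. The normalized Laplace
operator is $\Delta:=P-\mathrm{id}$. It is self-adjoint for the inner product
$(f,g):=\sum_xd_xf(x)g(x)$, and the eigenvalues of $-\Delta$ are denoted by
$0=\lambda_0<\lambda_1\leq\cdots\leq\lambda_{N-1}$. The constants belong to
$\lambda_0$. So for each $i\geq1$ there is a nonconstant $f:V\to\mathbb{R}$
with $Pf=(1-\lambda_i)f$.

\subsection{Neighborhood graphs}
\begin{Def}[Bauer-Jost \cite{BJ}]
For an integer $t\geq1$, the neighborhood graph $G[t]$ is the graph on $V$
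with the symmetric weights $w_{xy}[t]:=d_xP^t(x,y)$.
\end{Def}
Thus the random walk on $G[t]$ has the transition matrix $P^t$, and $xy$ is an
edge of $G[t]$ exactly when $G$ contains a walk of length $t$ from $x$ to $y$.
The graph distance of $G[t]$ is denoted by $d[t]$.

\subsection{Ollivier-Ricci curvature}
A coupling of two probability measures $\alpha,\beta$ on $V$ is a function
$\xi:V\times V\to[0,1]$ with $\sum_v\xi(u,v)=\alpha(u)$ and
$\sum_u\xi(u,v)=\beta(v)$.

\begin{Def}[Ollivier \cite{Oll}]
Let $G[t]$ be connected. The curvature $\kappa[t](x,y)$ of an edge $xy$ of
$G[t]$ with $x\neq y$ is given by
\begin{equation}\label{curv}
1-\kappa[t](x,y)=\min_\xi\sum_{u,v}\xi(u,v)\,d[t](u,v),
\end{equation}
where $\xi$ runs over the couplings of $P^t(x,\cdot)$ and $P^t(y,\cdot)$.
\end{Def}
We call the sum in \eqref{curv} the cost of $\xi$, and we let $k[t]\leq1$ be
the minimum of $\kappa[t]$ over these edges. Replacing $k[t]$ by a smaller
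number only weakens \eqref{main}, so every lower curvature bound is covered.
As in \cite{BJL}, we set $k[t]:=-\infty$ if $G[t]$ is disconnected.

\section{The eigenvalue estimate}\label{S3}
The following is the main theorem of \cite{BJL} (Theorem 5 in the arXiv
version, whose numbering we use), with the unspecified threshold there
replaced by $2D$.

\begin{Thm}\label{T1}
\begin{itemize}
\item[(i)] For all $t\geq1$ and $1\leq i\leq N-1$ we have
$|1-\lambda_i|^t\leq1-k[t]$. Equivalently, \eqref{main} holds.
\item[(ii)] If $G$ is not bipartite and $t\geq2D$, then $k[t]>0$, and hence
\[
0<1-(1-k[t])^{\frac1t}\leq\lambda_1\leq\cdots\leq\lambda_{N-1}
\leq1+(1-k[t])^{\frac1t}<2.
\]
\end{itemize}
\end{Thm}

\begin{proof}
(i) We may assume that $G[t]$ is connected. Take a nonconstant $f$ with
$Pf=(1-\lambda_i)f$, and an edge $xy$ of $G[t]$ which maximizes $|f(x)-f(y)|$.
The maximum is positive by connectedness, and we scale $f$ to make it $1$.
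Summing along a shortest path gives $|f(u)-f(v)|\leq d[t](u,v)$ for all $u,v$.
So every coupling $\xi$ of $P^t(x,\cdot)$ and $P^t(y,\cdot)$ satisfies
\begin{align*}
|1-\lambda_i|^t=|P^tf(x)-P^tf(y)|
&=\Big|\sum_{u,v}\xi(u,v)\big(f(u)-f(v)\big)\Big|\\
&\leq\sum_{u,v}\xi(u,v)\,d[t](u,v).
\end{align*}
By \eqref{curv}, $|1-\lambda_i|^t\leq1-\kappa[t](x,y)\leq1-k[t]$.

(ii) Let $u,v\in V$. Some edge $zz'$ of $G$, possibly a loop, has
$d(u,z)=d(u,z')$, since otherwise the parity of $d(u,\cdot)$ would make $G$
bipartite. Going from $u$ to $z'$ either by a shortest path, or by a shortest
path to $z$ and this edge, and then on to $v$, we get walks of lengths
$n:=d(u,z')+d(z',v)\leq t$ and $n+1$. Crossing an edge back and forth adds $2$
to the length, so all lengths from $n$ on occur, and $P^t(u,v)>0$. Thus
$d[t](u,v)=1$ whenever $u\neq v$. For any $x\neq y$, the coupling
$\xi(u,v)=P^t(x,u)P^t(y,v)$ therefore has cost $1-\sum_u\xi(u,u)<1$, and
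$\kappa[t](x,y)>0$.
\end{proof}

The threshold in (ii) cannot be lowered for any $D\geq4$.

\begin{Ex}
Take a path $p_0,\ldots,p_{D-2}$ with a loop at $p_0$, and attach the two
paths $p_{D-2},x,u$ and $p_{D-2},y,v$. Give the edges $xu$ and $yv$ the weight
$M$, and all other edges the weight $1$. This graph is not bipartite and has
diameter $D$. Let $t=2D-1$. As $t$ is odd, $G[t]$ contains all edges of $G$
and is connected. A walk of odd length from $x$ to $y$, or from $u$ to $v$,
must use the loop, and the shortest ones have lengths $2D-1$ and $2D+1$,
respectively. Hence $xy$ is an edge of $G[t]$, while $d[t](u,v)\geq2$. The
walks which stay on the heavy edges show that
\[
P^t(x,u)=P^t(y,v)\geq q:=\Big(\frac{M}{M+1}\Big)^D.
\]
Every coupling of $P^t(x,\cdot)$ and $P^t(y,\cdot)$ thus has
$\xi(u,v)\geq2q-1$, and costs at least $4q-2$. So $k[2D-1]\leq3-4q$, which is
negative for large $M$.
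\end{Ex}

\section{The behavior of the curvature for large $t$}\label{S4}
Put $\overline{\lambda}:=\max_{i\geq1}|1-\lambda_i|$ and
$\mathrm{vol}(G):=\sum_xd_x$. Theorem \ref{T1} (i) has a converse, which comes
from the standard $\ell^2$ bound for the total variation distance (cf.
\cite[Chapters 4 and 12]{LPW}).

\begin{Thm}\label{T2}
If $G$ is not bipartite and $t\geq2D$, then
\[
\overline{\lambda}^{\,t}\leq1-k[t]\leq
\Big(\frac{\mathrm{vol}(G)}{2\min_xd_x}\Big)^{\frac12}\,
\overline{\lambda}^{\,t}.
\]
In particular, $(1-k[t])^{\frac1t}\to\overline{\lambda}<1$ as $t\to\infty$.
\end{Thm}

\begin{proof}
The left inequality and $\overline{\lambda}<1$ follow from Theorem \ref{T1}.
For $x\neq y$, put $\alpha=P^t(x,\cdot)$, $\beta=P^t(y,\cdot)$ and
$\tau=\frac12\sum_z|\alpha(z)-\beta(z)|$. Place the mass $\min\{\alpha,\beta\}$
on the diagonal and, if $\tau>0$, add
$(\alpha-\beta)_+(u)\,(\beta-\alpha)_+(v)/\tau$ at each $(u,v)$. This is a
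coupling of $\alpha$ and $\beta$. Its cost is $\tau$, since $d[t]=1$ off the
diagonal.

The function $g=\mathbf{1}_x/d_x-\mathbf{1}_y/d_y$ is orthogonal to the
constants, so $\|P^tg\|\leq\overline{\lambda}^{\,t}\|g\|$ in the norm of
$(\cdot,\cdot)$. The symmetry of $w[t]$ gives
$\alpha(z)-\beta(z)=d_zP^tg(z)$. By the Cauchy-Schwarz inequality,
\[
2\tau=\sum_zd_z|P^tg(z)|\leq\mathrm{vol}(G)^{\frac12}\,\|P^tg\|
\leq\mathrm{vol}(G)^{\frac12}\Big(\frac1{d_x}+\frac1{d_y}\Big)^{\frac12}
\overline{\lambda}^{\,t}.
\]
Since $1-\kappa[t](x,y)\leq\tau$, the right inequality follows.
\end{proof}

\begin{Rmk}
The limit $-a=\lim_{t\to\infty}t^{-1}\log(1-k[t])$ was shown to exist in
\cite[Theorem 6]{BJL} by subadditivity. Theorem \ref{T2} gives its value,
$a=-\log\overline{\lambda}\in(0,+\infty]$. Hence at least one of the two bounds
in \eqref{main} becomes exact in the limit. Moreover, the proof of the upper
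bound applies whenever $G[t]$ is complete. Since
$\overline{\lambda}\leq e^{-(1-\overline{\lambda})}$ and
$\mathrm{vol}(G)\leq N\max_xd_x$, it implies the estimate
$1-k[t]\leq2Ne^{-t(1-\overline{\lambda})}\max_xd_x/\min_xd_x$ of
\cite[Theorem 7]{BJL}.
\end{Rmk}

\end{document}
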